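# BIPARTITE FIDELITY OF THE CALOGERO–SUTHERLAND GAS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the overlap between ground states of the Calogero–Sutherland gas on two one-dimensional spaces which differ by cutting and regluing. For every coupling, the overlap decays as a power of the number of particles, with exponent given by the Cardy–Peschel corner formula at central charge one. For a single cut, this verifies the logarithmic law of Dubail and Stéphan for the bipartite fidelity, including its dependence on the boundary conditions. The proof uses loop equations for the height function under quadratic changes of measure.

## 1. Introduction

Cut a one-dimensional quantum system of size $N$ into two pieces $A$ and $B$. The *logarithmic bipartite fidelity* compares the ground state of the whole with the ground states of the pieces:
$$\mathcal F=-\log\big|\langle\Psi_{A\cup B},\Psi_A\otimes\Psi_B\rangle\big|^2 .$$
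Dubail and Stéphan [DS], [SD] predicted that at a critical point with central charge $c$,
$$\mathcal F\sim\Big(\frac c8+\mathsf h\Big)\log N.\tag{1.1}$$
Here $\mathsf h$ is the dimension of the operator which changes the boundary condition at the cut. In imaginary time the cut is a slit, and $c/8$ comes from the formula of Cardy and Peschel [CP] for the free energy of its tip. For Luttinger liquids, a version of (1.1) had been predicted earlier as the orthogonality exponent of a reflecting impurity [Go], [KMG], [AL].

The lattice derivations of (1.1) and of its periodic analogues use closed formulas for the overlap. Such formulas exist for free fermions [DS], [SD], [PMR], [MPL], and for the open XXZ chain at the special anisotropy $-1/2$ [HL], [HP]. For free fermions there is also a rigorous theory of Anderson's orthogonality catastrophe, see [An], [GKMO]. We know of no proof of (1.1) along a line of interacting critical points.

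This article proves (1.1) for the Calogero–Sutherland gas at every coupling. The squares of its ground states are the circular and Jacobi $\beta$-ensembles. Frahm and Matveenko [FM] computed the overlap when only the boundary couplings change, in which case it is a Selberg integral. Once the system is cut, the two states have different pair interactions, and we know of no closed formula for general $\beta$.

We allow any finite pattern of cuts and reconnections. The exponent is then a sum over the cone points and corners of the associated space-time surface, as conformal field theory predicts. Our error term is a power of $\log\log N$. We therefore do not obtain the predicted constant term, which depends on the ratios of the lengths.

The overlap is governed by configurations which are rare in both states. These make the height function atypical on each of the $\log N$ scales around a cut, so a central limit theorem is not sufficient. We show that the Gaussian approximation survives a quadratic change of measure acting on almost all of these scales at once. The remaining scales are handled by resampling the particles nearest to the cuts.

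Several tools come from random matrix theory. The use of loop equations for fluctuations is due to Johansson [Jo]; see [We], [La] for the circle. The moment argument in Lemma 3.2 adapts that of Bourgade, Mody and Pain [BMP]. We prove the versions which we need.

Section 2 defines the model and states the results. Section 3 establishes the Gaussian approximation, and Section 4 evaluates the resulting Gaussian integral. Section 5 combines them to prove the main theorem.

**Notation.** We set
$$\lambda=\log N,\qquad w=(\log\lambda)^2,\qquad \ell=e^{w}.$$
A quantity is *negligible* if it is $O(\lambda^{-A})$ for every $A$. For example, $\lambda^C\ell^{-1/2}$ is negligible. Constants $C$ do not depend on $N$ and may change from line to line. An exponent $C$ in a conclusion may depend on the exponents in the hypotheses.

## 2. Model and Results

### 2.1. Ground States

Fix $\beta>0$. We work at density one. The ground state of $n$ bosons on the circle $\mathbb R/n\mathbb Z$ is proportional to
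$$\prod_{i<j}\Big|\sin\frac{\pi(x_i-x_j)}n\Big|^{\beta/2}.\tag{2.1}$$
On the segment $[0,n]$ with wall couplings $a,a'\ge0$, it is proportional to
$$\prod_i\sin^a\frac{\pi x_i}{2n}\cos^{a'}\frac{\pi x_i}{2n}\prod_{i<j}\Big|\sin\frac{\pi(x_i-x_j)}{2n}\sin\frac{\pi(x_i+x_j)}{2n}\Big|^{\beta/2}.\tag{2.2}$$
These belong to the Sutherland Hamiltonians of types $A$ and $BC$ [Su], [OP]. With kinetic energy $-\sum\partial_i^2$, the pair potential behaves as $\beta(\beta-2)/(2r^2)$ and the wall potential as $a(a-1)/r^2$ at small distance $r$. On the segment, the particles also interact with each other's mirror images. Every piece of a cut system will carry the Hamiltonian for its own length. Only the formulas (2.1) and (2.2) are used below.

### 2.2. Gluings

Fix $\delta>0$, and take a fixed number of intervals, called *arcs*, with integer lengths in $[\delta N,N]$. Let $E$ be the set of their ends. Write $N_e$ for the length of the arc to which $e\in E$ belongs.

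**Definition 2.1.** A *gluing* is an involution $\sigma$ of $E$, together with a number $a_e\ge0$ for each fixed point $e$. The fixed points are called *walls*. The *charge* of a wall is
$$\eta_e=\frac{a_e}{\beta}-\frac14,$$
and we put $\eta_e=0$ for all other ends.

Identifying $e$ with $\sigma e$ produces a union of circles and segments. On each component, place as many particles as its length, in the state (2.1) or (2.2). Let $\Psi$ be the normalized product of these states. Then $\mu=\Psi^2$ is a probability density on finite subsets of the arcs.

For two gluings $\sigma_0,\sigma_1$, with charge vectors $\eta^0,\eta^1$, the overlap is
$$\langle\Psi_0,\Psi_1\rangle=\int\sqrt{\mu_0\mu_1}.$$

A *vertex* $v$ is an orbit in $E$ of the group generated by $\sigma_0$ and $\sigma_1$. Joining $e$ to $\sigma_0e$ and to $\sigma_1e$ makes $v$ either an even cycle or a path with a loop at each extremity. We call $v$ *interior* in the first case and *boundary* in the second. The two loops of a boundary vertex are walls. If their charges are $\eta$ and $\eta'$, set
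$$Q_v=\eta+(-1)^{|v|}\eta'.$$
Only $Q_v^2$ will matter. In the space-time surface whose past is glued by $\sigma_0$ and whose future is glued by $\sigma_1$, the vertex $v$ is a cone point or a corner of angle $\pi|v|$.

### 2.3. Results

**Theorem 2.2.** *Fix $\beta>0$, $\delta>0$ and two gluings. Then, uniformly in the lengths of the arcs,*
$$-\log\langle\Psi_0,\Psi_1\rangle=\kappa\log N+O\big((\log\log N)^{14}\big),$$
*where*
$$\kappa=\sum_{v\ \mathrm{interior}}\frac1{12}\Big(\frac{|v|}2-\frac2{|v|}\Big)+\sum_{v\ \mathrm{boundary}}\Big[\frac1{24}\Big(|v|-\frac1{|v|}\Big)+\frac{\beta Q_v^2}{4|v|}\Big].$$

A cut which creates two walls with couplings $a,a'$ is a boundary vertex with $|v|=2$. An unchanged wall contributes nothing. Splitting a circle into two circles gives one interior vertex with $|v|=4$. Writing
$$\mathsf h(a,a')=\frac{(a+a'-\beta/2)^2}{4\beta},$$
we obtain the three geometries studied in [DS], [SD], [MPL].

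**Corollary 2.3.** *For every $\beta>0$ and pieces of comparable length, the following hold up to an error $O((\log\log N)^{14})$.*

1. *If a segment is cut into two segments, with couplings $a,a'$ at the cut and the outer walls unchanged, then $\mathcal F=\big(\frac18+\mathsf h(a,a')\big)\log N$.*
2. *If a circle is cut into two segments, with couplings $a,a'$ at one cut and $b,b'$ at the other, then $\mathcal F=\big(\frac14+\mathsf h(a,a')+\mathsf h(b,b')\big)\log N$.*
3. *If a circle is split into two circles, then $\mathcal F=\frac14\log N$.*

**Remark 1.** The number $\mathsf h=\beta Q_v^2/4$ is the dimension of the operator which changes the boundary value of the height field by $Q_v$. Thus the first statement is (1.1) with $c=1$. When $a+a'=\beta/2$, the coefficient is exactly $1/8$ for every $\beta$.

**Remark 2.** For $\beta=2$ and $a=a'=1$, the cut inserts an impenetrable barrier into a free Fermi gas. The corollary gives $\mathcal F\sim\frac14\log N$, which is Anderson's exponent for a single phase shift $\pi/2$.

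## 3. Moments of the Height Function

Throughout this section we fix one gluing, with law $\mu$. The goal is Proposition 3.5, which compares quadratic tilts of $\mu$ with their Gaussian counterparts.

### 3.1. The Loop Equation

We treat every component as a circle $\mathbb T=\mathbb R/n\mathbb Z$ carrying $n$ points. A segment is doubled by reflection, so that $n$ is twice its length, the walls are at $0$ and $n/2$, and the points are $\pm x_i$. Set $\iota=1$ for a circle and $\iota=\frac12$ for a doubled segment. Let $\xi$ be the counting measure of the $n$ points.

The *height function* $g$ is defined by
$$dg=\xi+\sum_{\text{walls }p}2\eta_p\delta_p-\rho\,dx,\qquad\int_{\mathbb T}g=0,$$
where $\rho=1+O(1/N)$ makes the total mass zero. On a doubled segment $g$ is odd. We write $\|g\|$ for its supremum norm over all components, and $g_y$ for its Poisson extension to height $y$. Put
$$T(x)=\frac\pi n\cot\frac{\pi x}n,\qquad T_\psi(x,x')=(\psi(x)-\psi(x'))\,T(x-x'),\qquad\partial_\psi=\sum_i\psi(x_i)\partial_{x_i}.$$

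**Lemma 3.1.** *Let $\psi$ be smooth on $\mathbb T$, and odd if $\mathbb T$ is a doubled segment. For smooth $F$ we have $\mathbb E\,\partial_\psi F=-\mathbb E\,F J_\psi$, where*
$$J_\psi=\iota\Big[\frac\beta2\iint T_\psi\,d\xi\,d\xi+\Big(1-\frac\beta2\Big)\int\psi'\,d\xi+2\beta\sum_{\text{walls }p}\eta_p\int T_\psi(x,p)\,d\xi(x)\Big].$$

*Proof.* Up to a constant, the logarithm of the density is
$$\iota\Big[\frac\beta2\iint_{x\ne x'}\log\Big|\sin\frac{\pi(x-x')}n\Big|\,d\xi\,d\xi+2\beta\sum_p\eta_p\int\log\Big|\sin\frac{\pi(x-p)}n\Big|\,d\xi\Big].$$
For real $\psi$, change variables by $x\mapsto x+\varepsilon\psi(x)$ and differentiate at $\varepsilon=0$, using $T_\psi(x,x)=\psi'(x)$. The ratio of the densities is smooth in $\varepsilon$ uniformly in the configuration, which justifies the differentiation. Complex $\psi$ follow by linearity. ∎

### 3.2. A Local Law

For $\operatorname{Im}z>0$, let $\psi_z=T(\cdot-z)$ on a circle. On a doubled segment, let $\psi_z$ be the odd part of this function.

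**Lemma 3.2.** *Let $G$ be smooth and bounded, and let $\|\cdot\|_{2q}$ be the $L^{2q}$ norm for the probability measure proportional to $e^G\mu$. Let $q\ge1$ be an integer and $1\le y_0\le n$. If $\|\partial_{\psi_z}G\|_{2q}\le1/\operatorname{Im}z$ whenever $1\le\operatorname{Im}z\le y_0$, then*
$$\|g(x)-g_{y_0}(x)\|_{2q}\le C\sqrt q\,(1+\log y_0).\tag{3.1}$$
*Moreover, for all $b>0$,*
$$\mu(\|g\|>b)\le CN\exp\big(-b^2/(C\lambda^2)\big).\tag{3.2}$$

*Proof.* Let $y=\operatorname{Im}z\in[1,y_0]$, and put
$$s=\int T(x-z)\,d\xi(x),\qquad\Delta=s-i\pi,\qquad P=s^2+\pi^2.$$
Since $\operatorname{Im}s\ge0$, the modulus $|P|$ is comparable to $|\Delta|(1+|\Delta|)$.

We have $|T(x-z)|\le C/y$ and $|T'(x-z)|\le y^{-1}\operatorname{Im}T(x-z)$. Together with the identity $(\cot a-\cot b)\cot(a-b)=-1-\cot a\cot b$, these give
$$\Big|J_{\psi_z}+\frac{\iota\beta}2P\Big|\le\frac{C(1+|\Delta|)}y,\qquad|\partial_{\psi_z}P|+|\partial_{\psi_z}\bar P|\le\frac{C(1+|\Delta|)^2}{y^2}.$$
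Apply Lemma 3.1 to $F=P^{q-1}\bar P^qe^G$. Hölder's inequality yields
$$\|P\|_{2q}^2\le C\|P\|_{2q}\frac{1+\|\Delta\|_{2q}}y+Cq\frac{(1+\|\Delta\|_{2q})^2}{y^2}.$$
Hence $\|P\|_{2q}\le C\sqrt q\,(1+\|\Delta\|_{2q})/y$. On the other hand, $\|\Delta\|_{2q}(1+\|\Delta\|_{2q})\le C\|P\|_{2q}$. Therefore
$$\|\Delta\|_{2q}\le C\sqrt q/y.\tag{3.3}$$

The wall charges change $g$ by a bounded deterministic function, so we may omit them. Then the gradient of $g_y(x)$ has length $|\Delta(x+iy)|/\pi$. Also $g_1(x)-g(x)$ is the symmetric sum, over the periodically repeated points $x+r$, of
$$\frac{\operatorname{sgn}r}\pi\arctan\frac1{|r|}=\frac r{\pi(1+r^2)}+O\Big(\frac1{1+r^2}\Big).$$
Thus $|g_1(x)-g(x)|\le C|s(x+i)|$. Integrating (3.3) over $y$ proves (3.1).

Now take $G=0$ and $y_0=n$. Since $g_n$ has mean zero, $|g_n|\le\int_{\mathbb T}|\Delta(x+in)|\,dx$. It follows that $\|g(x)\|_{2q}\le C\sqrt q\,\lambda$ for all $q$. As $g(x)+x$ is nondecreasing, a union bound over integer $x$ gives (3.2). ∎

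### 3.3. Gaussian Approximation

**Definition 3.3.** A function $f$ on the circles $\mathbb T$ is *admissible* if
$$|f^{(j)}(x)|\le\lambda^Cd(x)^{-j-1}\quad(0\le j\le3),\qquad d(x)=\sqrt\ell+\operatorname{dist}(x,\Sigma),$$
for some set $\Sigma$ of at most $C$ points which meets every circle.

The statistic $\langle g,f\rangle=\int gf$ is unchanged if we subtract the mean of $f$ on each circle and take its odd part on each doubled segment. These operations preserve admissibility. For functions normalized in this way, define
$$\mathcal C(f,f')=\sum_{\mathbb T}\frac1{\iota\beta\pi}\int_{\mathbb T}f\,|\partial|^{-1}f'.$$
By *the Gaussian field* we mean the centered Gaussian field with this covariance. On a circle its kernel is
$$\Gamma(x-x')=-\frac1{\beta\pi^2}\log\Big|2\sin\frac{\pi(x-x')}n\Big|,$$
and on a doubled segment it is $\Gamma(x-x')-\Gamma(x+x')$.

Let $f_1,\dots,f_m$ be admissible, with $m\le\lambda^C$. Let $Y=(\langle g,f_i\rangle)_i$, and let $Z$ be the corresponding vector for the Gaussian field. We also write $\mathcal C$ for the covariance matrix of $Z$.

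**Lemma 3.4.** *For admissible $f$ and smooth $F$ on $\mathbb R^m$,*
$$\Big|\mathbb E\big[\langle g,f\rangle F(Y)\big]-\sum_i\mathcal C(f,f_i)\,\mathbb E\,\partial_iF(Y)\Big|\le\frac{\lambda^C}{\sqrt\ell}\,\mathbb E\big[(1+\|g\|^2)(|F|+|\nabla F|)(Y)\big].$$

*Proof.* We work on one circle, normalize the test functions, and take $\psi=(\iota\beta\pi)^{-1}|\partial|^{-1}f$. Then
$$|\psi^{(j)}(x)|\le\lambda^Cd(x)^{-j}\qquad(0\le j\le3).$$
To see this, write $\psi$ as a convolution with a logarithmic kernel, and split $f$ smoothly at distance $d(x)/2$ from $x$. Put the derivatives on $f$ in the near part and on the kernel in the far part.

If $|x-x'|\le d(x)/2$, then $|\partial_x\partial_{x'}T_\psi|\le\lambda^Cd(x)^{-3}$. Otherwise $|x-x'|\ge\frac13\max(d(x),d(x'))$, and
$$|\partial_x\partial_{x'}T_\psi|\le\lambda^C\big(d(x)^{-1}+d(x')^{-1}\big)|x-x'|^{-2}.$$
Hence $\iint|\partial_x\partial_{x'}T_\psi|\le\lambda^C/\sqrt\ell$. The same bound holds for $\int|\psi''|$, for $\sup|\psi'|$ and for $\int|(\psi f_i)'|$.

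Express $\xi$ through $dg$ in Lemma 3.1 and integrate by parts. We have $\partial_x\int T_\psi(x,x')\,dx'=-\pi|\partial|\psi(x)$ and $\iint T_\psi\,dx\,dx'=0$. Therefore
$$J_\psi=\rho\langle g,f\rangle+O\big(\lambda^C\ell^{-1/2}(1+\|g\|^2)\big).$$
Similarly,
$$\partial_\psi Y_i=-\int\psi f_i\,d\xi=-\rho\,\mathcal C(f,f_i)+O\big(\lambda^C\ell^{-1/2}\|g\|\big).$$
Lemma 3.1 now gives the result. ∎

**Proposition 3.5.** *Let $G(y)=\frac14|By|^2-H(y)$, where $B$ is an $m\times m$ matrix with $B\mathcal CB^{\mathsf T}\le\frac98I$, and $H$ is a nonnegative quadratic polynomial. Suppose that the coefficients of $B$ and $H$ are bounded by $\lambda^C$.*

*For every sufficiently large constant $C_*$ there is a smooth $\tilde G$, with $|\tilde G|+|\nabla\tilde G|\le\lambda^{C}$, such that $\tilde G(Y)=G(Y)$ when $\|g\|\le2\lambda^{C_*}$. Let $\nu$ be the probability measure proportional to $e^{\tilde G(Y)}\mu$. Then:*

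1. *$\nu(\|g\|>\lambda^{C_*})$ is negligible, and $\mathbb E_\nu\|g\|^2\le\lambda^C$;*
2. *$\log\mathbb E\,e^{\tilde G(Y)}-\log\mathbb E\,e^{G(Z)}$ is negligible;*
3. *for admissible $f$, the first two moments of $\langle g,f\rangle$ under $\nu$ differ negligibly from those for the Gaussian field tilted by $e^{G(Z)}$.*

*Proof.* First tilt $\mu$ by $e^{\vartheta\cdot Y}$, where $|\vartheta|\le\lambda^C$. Since $|\vartheta\cdot Y|\le\lambda^C\|g\|$, the bound (3.2) shows that $\|g\|^2$ has expectation at most $\lambda^C$ under this tilt. Applying Lemma 3.4 to $F=e^{\vartheta\cdot Y}$ and integrating along a ray gives
$$\log\mathbb E\,e^{\vartheta\cdot Y}=\tfrac12\vartheta\cdot\mathcal C\vartheta+o(1).\tag{3.4}$$

Choose a power $R$ of $\lambda$ such that $\|g\|\le2\lambda^{C_*}$ implies $|Y|\le R$. Let $\tilde G(y)=G(y)\theta(|y|/R)$, where $\theta$ is a smooth cutoff with values in $[0,1]$, equal to $1$ on $[0,1]$ and to $0$ beyond $2$.

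For a standard Gaussian vector $\vartheta$ we have
$$e^{\frac38|By|^2}=\mathbb E_\vartheta\exp\Big(\tfrac{\sqrt3}2\,\vartheta\cdot By\Big).$$
If $|y|\le2R$, at least half of this expectation comes from $|\vartheta|\le\lambda^C$. By (3.4) and the assumption on $B$,
$$\mathbb E\,e^{\frac32t\tilde G(Y)}\le1+4\,\mathbb E_\vartheta\,e^{\frac{27}{64}|\vartheta|^2}\le e^{Cm}\qquad(0\le t\le1).$$
Jensen's inequality and (3.2) give $\mathbb E\,e^{t\tilde G(Y)}\ge e^{-\lambda^{C}}$, with an exponent independent of $C_*$. Let $\nu_t$ be the tilt of $\mu$ by $e^{t\tilde G(Y)}$. Hölder's inequality gives
$$\nu_t(\|g\|>b)\le e^{\lambda^{C_0}}\mu(\|g\|>b)^{1/3},$$
where $C_0$ is independent of $C_*$. For large $C_*$ this proves (1), uniformly in $t$. It also shows that $\tilde G$ and $\nabla\tilde G$ may be replaced by $G$ and $\nabla G$ in the expectations below.

Apply Lemma 3.4 to $e^{t\tilde G}$ and to $y_ie^{t\tilde G}$. Up to negligible errors,
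$$\mathbb E_{\nu_t}Y=t\,\mathcal C\,\mathbb E_{\nu_t}\nabla G,\qquad\mathbb E_{\nu_t}YY^{\mathsf T}=\mathcal C+t\,\mathcal C\,\mathbb E_{\nu_t}\big[\nabla G\,Y^{\mathsf T}\big].$$
The tilted Gaussian vector satisfies these linear equations exactly. Their matrix is $I+\mathcal CA$, where $A=-t\nabla^2G$ and $\mathcal C^{1/2}A\mathcal C^{1/2}\ge-\frac9{16}I$. The identity
$$(I+\mathcal CA)^{-1}=I-\mathcal C^{1/2}\big(I+\mathcal C^{1/2}A\mathcal C^{1/2}\big)^{-1}\mathcal C^{1/2}A\tag{3.5}$$
bounds its inverse by $\lambda^C$. So the first two moments of $Y$ agree with the Gaussian ones up to negligible errors. Integrating $\mathbb E_{\nu_t}\tilde G$ over $t\in[0,1]$ proves (2). For (3), adjoin $\langle g,f\rangle$ to $Y$ as a coordinate on which $\tilde G$ does not depend, and repeat the last step. ∎

## 4. Gaussian Asymptotics

We now introduce the quadratic tilt which relates the two gluings, and evaluate its Gaussian expectation. The result is Proposition 4.1. We regard $\sigma_0$ and $\sigma_1$ as symmetric permutation matrices on $\mathbb R^E$.

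### 4.1. The Tilt

Let $h_e(r)$ be the number of particles of the arc within distance $r$ of the end $e$, minus $r$. This does not depend on the gluing.

For the gluing $\sigma_j$, let $u^j_e(r)$ be the height function at the same point, with the sign for which it jumps upward at particles as $r$ increases. Then
$$u^j_e(r)=h_e(r)+c^j_e+O(r/N),\qquad c^j\in\eta^j+\ker(1+\sigma_j),\tag{4.1}$$
where $c_e^j=u^j_e(0+)$. Indeed, $c^j_e=-c^j_{\sigma_je}$ at a glued end, and $c^j_e=\eta^j_e$ at a wall.

We use the coordinate $t=\log r$ and the inner product of $L^2([0,\lambda],dt;\mathbb R^E)$. In this coordinate
$$\frac{dr\,dr'}{(r+r')^2}=k(t-t')\,dt\,dt',\qquad k(\tau)=\frac1{4\cosh^2(\tau/2)},\qquad\hat k(\omega)=\frac{\pi\omega}{\sinh\pi\omega}.$$
Let $K$ be the Fourier multiplier $\hat k(\omega)\mathbf 1_{|\omega|\le\lambda}$ on $\mathbb R/\lambda\mathbb Z$. It has rank $O(\lambda^2)$, and $0\le K\le1$.

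Let $\chi$ be a smooth cutoff with values in $[0,1]$ and bounded derivatives, supported in $[w,\lambda-w]$ and equal to $1$ on $[w+1,\lambda-w-1]$. On the support of $\chi$, the kernel of $K$ differs negligibly from $k(t-t')$. Define
$$\Phi_j(h)=\frac\beta2\big\langle\chi(h+\eta^j),\,(1+\sigma_j)K\chi(h+\eta^j)\big\rangle\ge0.$$

For the rest of this section we use the gluing $\sigma_0$, and write $u=u^0$ and $\Pi_\pm=\frac12(1\pm\sigma_0)$. Let $\varphi$ be a translate of a fixed smooth probability density, supported in $[w+1,w+2]$, and put $\Omega=\int\varphi u\,dt\in\mathbb R^E$. For $c\in\eta^0+\ker(1+\sigma_0)$ with $|c|\le\lambda^C$, and $\epsilon\in\{0,1\}$, set
$$G=\tfrac12(\Phi_0-\Phi_1)(u-c)-\epsilon|\Omega|^2.\tag{4.2}$$
This is a quadratic polynomial in $O(\lambda^2)$ admissible statistics, namely $\Omega$ and the Fourier coefficients of $\chi u$ with $|\omega|\le\lambda$.

Finally, with $\bar\sigma=\frac12(\sigma_0+\sigma_1)$, put
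$$\mathcal E=\min_{h\in\mathbb R^E}\frac\beta4\sum_{j=0,1}(h+\eta^j)\cdot(1+\sigma_j)(h+\eta^j),$$
$$\alpha_j=\mathcal E+\frac1{4\pi}\int_{\mathbb R}\log\frac{\det(\cosh\pi\omega+\bar\sigma)}{\det(\cosh\pi\omega+\sigma_j)}\,d\omega.$$

**Proposition 4.1.** *The polynomial $G$ satisfies the hypotheses of Proposition 3.5, and*
$$\log\mathbb E\,e^{G(Z)}\le-\alpha_0\lambda+Cw^3.$$
*If $|c|\le C$ and $\epsilon=1$, then also $\log\mathbb E\,e^{G(Z)}\ge-\alpha_0\lambda-Cw^3$. In this case the tilted Gaussian field satisfies*
$$\mathbb E|\Omega|^2\le Cw,\qquad\mathbb E\langle g,f\rangle^2\le Cw\,\mathcal C(f,f)+C\|f\|_{L^1}^2.\tag{4.3}$$

### 4.2. Proof of Proposition 4.1

**1. The covariance.** For $r,r'\le N/\ell$, the Gaussian covariance of $u(r)$ and $u(r')$ is the matrix
$$\frac1{\beta\pi^2}\Big[\log\frac N{|r-r'|}-\sigma_0\log\frac N{r+r'}\Big]+M+O(\ell^{-1}).$$
Here $M$ is a bounded constant matrix. It satisfies $M=\Pi_-M\Pi_-$, because glued ends have opposite signs and the field is odd at a wall. With $\tau=t-t'$, the bracket equals
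$$\Pi_+\log\coth\frac{|\tau|}2+\Pi_-\Big(2\lambda-t-t'-|\tau|-\log\big(1-e^{-2|\tau|}\big)\Big).$$
The two logarithmic terms $\log\coth(|\tau|/2)$ and $-\log(1-e^{-2|\tau|})$ decay exponentially. Their Fourier transforms are
$$\frac\pi\omega\tanh\frac{\pi\omega}2\qquad\text{and}\qquad\frac\pi\omega\coth\frac{\pi\omega}2-\frac2{\omega^2}.$$
On $\mathbb R/\lambda\mathbb Z$, the multiplier $2\omega^{-2}\mathbf 1_{\omega\ne0}$ has kernel $\tau^2/\lambda-|\tau|+\lambda/6$.

Let $\mathcal C^\circ$ be the multiplier $\big(\beta\hat k(\omega)(\cosh\pi\omega+\sigma_0)\big)^{-1}$ on $\mathbb R/\lambda\mathbb Z$, with its $\Pi_-$ part set to zero at $\omega=0$. The preceding formulas show that the covariance operator of $\chi u$ is
$$\mathcal C_\chi=\chi\mathcal C^\circ\chi+\Pi_-\mathcal P\,\Pi_-+(\text{negligible kernel}),\tag{4.4}$$
where $\mathcal P$ has bounded rank and norm at most $\lambda^C$. In particular, up to a negligible error,
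$$\Pi_+\mathcal C_\chi\Pi_+\le\frac1{2\beta}.\tag{4.5}$$

Since $\Pi_+(\eta^0-c)=0$, we have $\Phi_0(u-c)=\frac12|BY|^2$ with $BY=\sqrt{2\beta}\,K^{1/2}\Pi_+\chi u$. By (4.5), $B\mathcal CB^{\mathsf T}\le I$ up to a negligible error. So Proposition 3.5 applies, with $H=\frac12\Phi_1+\epsilon|\Omega|^2$.

Completing the square gives
$$\log\mathbb E\,e^{G(Z)}=-\tfrac12\log\det(I+\mathcal C_\chi A)-\min_v\mathcal I(v),\qquad\mathcal I(v)=\tfrac12\|v\|_{\mathrm{CM}}^2-G(v).$$
Here $v$ ranges over the Cameron–Martin space of the Gaussian field, and
$$A=A^\circ+2\epsilon\,\varphi\otimes\varphi,\qquad A^\circ=\frac\beta2(\sigma_1-\sigma_0)K.$$

**2. The determinant.** Suppose that $S,S'$ have finite rank, and that $S$, $S'$, $(I+S)^{-1}$ and $(I+S')^{-1}$ have norm at most $\lambda^C$. Suppose also that $S-S'$ has rank $\varrho\ge1$, up to an operator of negligible trace norm. Then
$$\Big|\log\Big|\frac{\det(I+S)}{\det(I+S')}\Big|\Big|\le C\varrho\log\lambda.\tag{4.6}$$
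Indeed, the ratio is $\det\big(I+(I+S')^{-1}(S-S')\big)$, which has modulus at most $\lambda^{C\varrho}$, and we may exchange $S$ and $S'$.

We use (4.6) to pass from $\mathcal C_\chi A$ to $\chi\mathcal C^\circ\chi A$, and then from $\mathcal C^\circ\chi A\chi$ to $\mathcal C^\circ A^\circ$. The two middle operators give the same determinant. Each of $A$, $\chi A\chi$, $A^\circ$ is at least $-\beta\Pi_+$, and (4.5) holds for each covariance. Hence (3.5) bounds all four inverses.

In the first passage $\varrho$ is bounded, by (4.4). For the second, write
$$K-\chi K\chi=(1-\chi)K+\chi K(1-\chi).$$
The function $1-\chi$ is supported on an arc of $\mathbb R/\lambda\mathbb Z$ of length $2w+2$. The kernel of $K$ is analytic and uniformly bounded in $|\operatorname{Im}\tau|\le2$. Replace it, on each unit interval of that arc, by its Taylor polynomial of degree $\lceil w\rceil$. The error is negligible, and it has rank at most $\lambda^C$. So we may take $\varrho=O(w^2)$.

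At a frequency $0<|\omega|\le\lambda$,
$$I+\mathcal C^\circ A^\circ=(\cosh\pi\omega+\sigma_0)^{-1}(\cosh\pi\omega+\bar\sigma),$$
and the frequency zero contributes $O(1)$ to the log determinant. For $|b|\le1$, the function $\log(1+b/\cosh\pi\omega)$ is monotone in $|\omega|$, decays exponentially, and has at most a logarithmic singularity at zero. Comparing its sum with its integral costs $O(\log\lambda)$. Thus
$$\tfrac12\log\det(I+\mathcal C_\chi A)=(\alpha_0-\mathcal E)\lambda+O(w^3).$$

**3. The minimum.** By (4.5), $\frac12\|v\|_{\mathrm{CM}}^2\ge\Phi_0(v-c)$ up to a factor negligibly close to one. Up to such a factor,
$$\mathcal I(v)\ge\tfrac12(\Phi_0+\Phi_1)(v-c)\ge\mathcal E\langle\chi,K\chi\rangle.$$
The second inequality follows by minimizing over each real Fourier coefficient of $\chi(v-c)$ separately. Since $\langle\chi,K\chi\rangle=\lambda+O(w)$, we get $\min\mathcal I\ge\mathcal E\lambda-Cw$, uniformly in $c$. This proves the upper bound of the proposition.

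Now let $|c|\le C$ and $\epsilon=1$, and let $h^*$ be a fixed minimizer in the definition of $\mathcal E$. Choose a bounded trial function $v_0$ with the following properties:

- near the ends, it equals $h^*+c$ for $1\le r\le\delta N/4$;
- on $0\le r\le1$, its $\Pi_-$ part is constant and its $\Pi_+$ part goes linearly to zero as $r\to0$;
- elsewhere its slope is $O(1/N)$, and it has mean zero on each circle.

We have
$$\tfrac12\|v\|_{\mathrm{CM}}^2=\sum_{\mathbb T}\frac{\iota\beta}4\iint\frac{(v(x)-v(x'))^2}{(n/\pi)^2\sin^2(\pi(x-x')/n)}\,dx\,dx'.$$
A step of size $b$ and unit width contributes $2b^2\lambda+O(1)$ to the double integral. Therefore $\frac12\|v_0\|^2_{\mathrm{CM}}=\beta|\Pi_+(h^*+\eta^0)|^2\lambda+O(1)$, and $\mathcal I(v_0)\le\mathcal E\lambda+Cw$. This proves the lower bound.

Finally, the quadratic part of $\mathcal I$ is at least $\frac15\|v\|^2_{\mathrm{CM}}+|\Omega(v)|^2$. So the tilted covariance is at most $3\mathcal C$, and $\Omega$ has bounded tilted variance. The tilted mean is the minimizer $v_*$. Since $\mathcal I(v_0)-\mathcal I(v_*)\le Cw$, it satisfies
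$$\|v_*-v_0\|_{\mathrm{CM}}^2+|\Omega(v_*-v_0)|^2\le Cw.$$
As $v_0$ is bounded, (4.3) follows. ∎

## 5. The Overlap

In this section we show that
$$\log\langle\Psi_0,\Psi_1\rangle=-\tfrac12(\alpha_0+\alpha_1)\lambda+O(w^7),\tag{5.1}$$
and then evaluate the exponent. The results of Section 4 hold equally with the two gluings exchanged.

### 5.1. Upper Bound

By (3.2) and the Cauchy–Schwarz inequality, the configurations for which either height function exceeds $\lambda^2$ in norm contribute at most $e^{-\lambda^2/C}$ to the overlap.

Divide the remaining configurations into $\lambda^C$ classes, by rounding $c^0$ and $c^1$ to precision $\lambda^{-4}$ within their affine spaces in (4.1). For a class $\mathcal D$,
$$\int_{\mathcal D}\sqrt{\mu_0\mu_1}\le\mathbb E_0\big[e^{(\Phi_0-\Phi_1)(h)/2};\mathcal D\big]^{1/2}\,\mathbb E_1\big[e^{(\Phi_1-\Phi_0)(h)/2};\mathcal D\big]^{1/2}.$$
On $\mathcal D$, the first exponent equals $G+O(1)$, where in (4.2) we take $\epsilon=0$ and let $c$ be the rounded value of $c^0$. By Propositions 3.5 and 4.1, the first expectation is at most $e^{-\alpha_0\lambda+Cw^3}$. In the same way, the second is at most $e^{-\alpha_1\lambda+Cw^3}$. Summing over the classes proves the upper bound in (5.1).

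### 5.2. The Ratio of the Densities

Call a configuration *neutral* if each arc contains as many particles as its length. Both densities are positive at almost every neutral configuration. Write $\bar h_e(r)=r^{-1}\int_0^rh_e$, and set
$$\mathcal N=\sum_e\Big[\bar h_e(N_e)^2+\int_{\Lambda_e}\bar h_e(r)^2\,\frac{dr}r\Big],\qquad\Lambda_e=(0,\ell^3]\cup[N/\ell^3,N_e].$$
This measures the height function on the scales which the tilt does not control.

**Lemma 5.1.** *There is a deterministic number $\zeta$ with the following property. If a neutral configuration has $\sup|h|\le\lambda^C$ and no particle within distance $1$ of an end, then*
$$\log\frac{\mu_1}{\mu_0}=\zeta+(\Phi_0-\Phi_1)(h)+O(w+\mathcal N).$$

*Proof.* For $x,x'$ in the same component of $\sigma_j$, let $U_j(x,x')=\log|2\sin(\pi(x-x')/n)|$, with the image term added on a segment. Let $U_j=0$ for points in different components. Then $\int U_j(x,x')\,dx'=0$, and the singularity on the diagonal cancels in $U=\frac\beta2(U_1-U_0)$. Write $dh$ for the counting measure minus Lebesgue measure on the arcs. We obtain
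$$\log\frac{\mu_1}{\mu_0}=\mathrm{const}+\iint U\,dh\,dh+\int V\,dh,$$
where $V$ collects the wall factors and the term $-U(x,x)$.

Let $r_e$ denote the distance to the end $e$. On each product of arcs and on each arc, respectively,
$$U=\frac\beta2\sum_{e,e'}(\sigma_1-\sigma_0)_{ee'}\log(r_e+r'_{e'})+U^{\mathrm{reg}},\qquad V=2\beta\sum_e(\eta_e^1-\eta_e^0)\log r_e+V^{\mathrm{reg}}.$$
The sums run over the ends of the arcs concerned. The derivatives of order $j\ge1$ of the regular parts are $O(N^{-j})$.

By neutrality, $h$ vanishes at both ends of each arc. Integration by parts turns the singular terms into
$$-\frac\beta2\sum_{e,e'}(\sigma_1-\sigma_0)_{ee'}\iint k(t-t')\,h_eh_{e'}\,dt\,dt'-2\beta\sum_e(\eta_e^1-\eta_e^0)\int h_e\,dt,$$
where $t$ runs over $(-\infty,\log N_e]$.

Subtract $(\Phi_0-\Phi_1)(h)$. Apart from a constant and a negligible error, what remains is a bounded linear combination of integrals $\iint W\,h_eh_{e'}\,dt\,dt'$ and $\int W h_e\,dt$. The weights are of three kinds:

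- $W=(1-\chi(t)\chi(t'))\,k(t-t')$;
- $W=1-\chi K\chi$, extended by $1$ outside the support of $\chi$;
- weights of size $O(rr'/N^2)$ or $O(r/N)$, together with their derivatives in $t$ and $t'$, which come from the regular parts.

Since $h=\bar h+\partial_t\bar h$, one more integration by parts in each variable replaces $h$ by $\bar h$, with boundary terms at $r=N_e$. The weights and their derivatives contribute negligibly unless every variable lies in its set $\Lambda_e$. The weights in two variables, and their derivatives, are $O(e^{-|t-t'|})$, so those integrals are $O(1+\mathcal N)$. The weights in one variable are bounded, and $h_e(r)=-r$ for $r<1$, so those integrals are $O(w+\mathcal N)$. ∎

### 5.3. Lower Bound

Let $c^*_e=0$ on the circles of $\sigma_0$. On its segments, let $c_e^*$ be the value which $c^0_e$ takes on every neutral configuration. Then $|c^*|\le C$. Take $G$ as in (4.2) with $c=c^*$ and $\epsilon=1$, and let $\nu$ be the measure of Proposition 3.5. We write $g$ and $u$ for the height functions of $\sigma_0$.

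**1. Moments under $\nu$.** We claim that
$$\mathbb E_\nu\,u_e(r)^2\le Cw^2\quad(r\le2\ell^3),\qquad\mathbb E_\nu\,\bar u_e(r)^2\le Cw^2\quad(N/\ell^3\le r\le N_e).\tag{5.2}$$
The test functions entering $G$ are bounded by $C/\ell$, and $\int|\psi_z|\,d\xi\le C(\lambda+\|g\|)$ for $1\le\operatorname{Im}z\le\sqrt\ell$. Hence the $L^2(\nu)$ norm of $\partial_{\psi_z}\tilde G(Y)$ is at most $\lambda^C/\ell$. Lemma 3.2 applies with $y_0=\sqrt\ell$ and gives
$$\mathbb E_\nu\big(g(x)-g_{y_0}(x)\big)^2\le Cw^2.$$
For $x$ within distance $2\ell^3$ of $e$, the statistic $\pm g_{y_0}(x)-\Omega_e$, with the sign of $u_e$, is admissible. It is a difference of two averages on scales between $\sqrt\ell$ and $2\ell^3$, so its untilted Gaussian variance is $O(w)$. Proposition 3.5(3) and (4.3) now give the first bound in (5.2).

For the second, smooth the test function $r^{-1}\mathbf 1_{[0,r]}$ on the scale $\sqrt\ell$. This changes the statistic negligibly. The new test function is admissible and again has Gaussian variance $O(w)$.

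**2. A good event.** Set $L=w^3$ and
$$S=\sum_e\Big[u_e(L)^2+u_e(2L)^2+\int_L^{\ell^3}u_e^2\,\frac{dr}r+\int_{N/\ell^3}^{N_e}\bar u_e^2\,\frac{dr}r+\bar u_e(N_e)^2\Big].$$
Let $\mathcal G$ be the event that $\|g\|\le\lambda^{C_*}$, that $S\le w^4$, and that each $c_e^0-c_e^*$ is within $\lambda^{-C_*-2}$ of an integer. We claim that
$$\nu(\mathcal G)\ge\lambda^{-C}.\tag{5.3}$$

On a segment, $c^0_e-c^*_e$ is always an integer. On a circle, $g$ has the same fractional part at all ends of arcs, and rotating the configuration by $\theta$ adds $\theta$ to this fractional part.

Rotate the circles by independent uniform amounts in $[0,1]$. This preserves $\mu_0$ and $\|g\|$, and changes $\tilde G(Y)$ negligibly when $\|g\|\le\lambda^{C_*}$. By monotonicity, $|g(x-\theta)|\le|g(x)|+|g(x-1)|+1$, and the averages $\bar u$ in $S$ change negligibly. By (5.2), the supremum of $S$ over these rotations has $\nu$-expectation $O(w^3)$. So with $\nu$-probability at least $\frac12$, the first two conditions of $\mathcal G$ hold for every rotation. The third holds for a fraction at least $\lambda^{-C}$ of the rotations. This proves (5.3).

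Together with Propositions 3.5 and 4.1, it gives
$$\mathbb E_0\big[e^G;\mathcal G\big]\ge e^{-\alpha_0\lambda-Cw^3}.\tag{5.4}$$

**3. Resampling.** A *window* is the set of points within distance $L$ of a wall of $\sigma_0$, or of a point where two ends are glued. Condition on the particles outside the windows and on the number of particles in each window. Suppose that these data come from some configuration in $\mathcal G$.

If that configuration has $n_e$ particles with $r_e<L$, let $n'_e$ be $n_e$ plus the integer nearest to $c_e^0-c_e^*$. This preserves the total in each window. Since $|u_e(L)|\le w^2$, we have $n_e'=L+O(w^2)$. In the range $1<r_e<L-1$ choose $n'_e$ intervals of length $\frac14$, at mutual distances at least $\frac14$. Call a configuration with the given data *regular* if it has one particle in each chosen interval.

We claim that the conditional $\mu_0$-probability of being regular is at least
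$$e^{-CL^2\log L}.\tag{5.5}$$
Normalize all sines by the factor $n/\pi$. There are $O(L)$ inner particles. Each pair factor or wall factor within a window is at most $L^C$, and is at least $1/C$ on regular configurations. The factors involving distant windows or walls are constant up to a total factor $1+o(1)$.

It remains to bound the effect of the outer points on an inner particle at $x$, in the window centered at $p$. This is $\beta$ times
$$\sum_{x'\text{ outer}}\log\Big|\frac{\sin(\pi(x'-x)/n)}{\sin(\pi(x'-p)/n)}\Big|.$$
There are $O(L)$ terms with $|x'-p|\le2L$. Each is at most $C$, and each is at least $-C\log L$ if $|x-p|\le L-1$. The other terms equal
$$-(x-p)\,T(x'-p)+O\big(L^2|x'-p|^{-2}\big).$$
Lebesgue measure contributes zero to the first expression, by symmetry. After integration by parts, the bounds $S\le w^4$ and $\|g\|\le\lambda^{C_*}$ show that these terms sum to $O(L)$.

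Thus the logarithm of the conditional density, at any regular configuration, is within $CL^2\log L$ of its supremum. The regular configurations occupy a fraction at least $e^{-CL\log L}$ of the volume. This proves (5.5).

Outside the windows, resampling changes $g$ only by a constant of size $O(L^2/N)$. So $G$ changes negligibly. Every regular configuration has $c^0=c^*+O(\lambda^{-C_*-2})$. It is therefore neutral, because the number of particles in an arc is an integer determined by the values of $c^0$ at its ends. By (4.1) and (4.2), it also satisfies
$$\tfrac12(\Phi_0-\Phi_1)(h)\ge G-C.$$
Inside the windows $|h|\le CL$. Hardy's inequality and the bound on $S$ give $\mathcal N\le CL^2\log L\le Cw^7$.

**4. Conclusion.** Restrict $\int\sqrt{\mu_0\mu_1}=\mathbb E_0\sqrt{\mu_1/\mu_0}$ to regular configurations. Lemma 5.1, (5.4) and (5.5) yield
$$\log\langle\Psi_0,\Psi_1\rangle\ge\frac\zeta2-\alpha_0\lambda-Cw^7.$$
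Exchanging the two gluings replaces $\zeta$ by $-\zeta$, so
$$\log\langle\Psi_0,\Psi_1\rangle\ge-\frac\zeta2-\alpha_1\lambda-Cw^7.$$
The average of these inequalities is the lower bound in (5.1).

### 5.4. The Exponent: Proof of Theorem 2.2

Since $w^7=(\log\log N)^{14}$, it remains to check that $\frac12(\alpha_0+\alpha_1)=\kappa$. For $0\le\phi\le\pi$,
$$\int_{\mathbb R}\log\Big(1+\frac{\cos\phi}{\cosh\pi\omega}\Big)\,d\omega=\frac\pi4-\frac{\phi^2}\pi.$$
Indeed, both sides vanish at $\phi=\pi/2$ and have derivative $-2\phi/\pi$. Consequently
$$\frac{\alpha_0+\alpha_1}2=\mathcal E+\frac1{4\pi^2}\operatorname{tr}\Big[\frac{\arccos^2\sigma_0+\arccos^2\sigma_1}2-\arccos^2\bar\sigma\Big].$$
Both terms split into sums over the vertices. Each pair of ends glued by $\sigma_j$ contributes $\pi^2$ to $\operatorname{tr}\arccos^2\sigma_j$, and each wall contributes zero.

At an interior vertex with $|v|=2m$, the eigenvalues of $\bar\sigma$ are $\cos(\pi j/m)$ for $-m<j\le m$. There are no charges, so its contribution is
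$$\frac m4-\frac1{4m^2}\sum_{-m<j\le m}j^2=\frac1{12}\Big(m-\frac1m\Big).$$

At a boundary vertex with $|v|=p$, the eigenvalues are $\cos(\pi j/p)$ for $0\le j<p$. The trace contributes
$$\frac{p-1}8-\frac1{4p^2}\sum_{0\le j<p}j^2=\frac1{24}\Big(p-\frac1p\Big).$$
Number the ends along the path. The contribution to $\mathcal E$ is the minimum of
$$\frac\beta2(h_1+\eta)^2+\frac\beta4\sum_{i=1}^{p-1}(h_i+h_{i+1})^2+\frac\beta2(h_p+\eta')^2.$$
The only constraint on the $p+1$ quantities being squared is that their alternating sum equals $Q_v$. The reciprocals of their coefficients sum to $4p/\beta$. By the Cauchy–Schwarz inequality, the minimum is $\beta Q_v^2/(4p)$. Summing over the vertices gives $\kappa$. ∎
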